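\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Proof}{\noindent{\em Proof}\,:\ }
\newcommand{\Qed}{\hfill{\it Q.e.d.}\medskip}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\rightharpoonup}
\newcommand{\T}{\mathcal{T}}
\newcommand{\dm}{\mathbf{d}}
\DeclareMathOperator{\Index}{Index}
\DeclareMathOperator{\Center}{Center}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{\bf The Markov Trace of a Weak $C^*$-Hopf Algebra.\\
Induction and the Regular Character}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A weak $C^*$-Hopf algebra $A$ comes with two inclusions, $A^L\subset A$ and
$A^R\subset A$, which need not be connected. By a theorem of B\"ohm and
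Szlach\'anyi they have a common Markov trace, and its index is a hypercentral
element $\delta$ equal to the norm of the regular dimension matrix. We give a
short proof. The matrices $\Lambda^t\Lambda$ of the two inclusions are right and
left multiplication by the regular character. Hence they commute, and the Markov
trace is the Perron--Frobenius eigenvector of their sum. Dimensions are needed
only for the assertion that mentions them. The same method shows that $A$ and its
dual have the same $\delta$.
\end{abstract}

\tableofcontents

\section{Introduction}

We return to the Markov trace of a finite dimensional weak $C^*$-Hopf algebra
($C^*$-WHA), constructed by B\"ohm and Szlach\'anyi in \cite{BSz}. That paper will
be called II.\ and its predecessor \cite{BNSz} will be called I. We follow their
terminology and the numbering of their arXiv versions. No result of II.\ is
assumed.

A Markov trace for the inclusion $A^L\subset A$ can be rescaled independently on
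each connected component, and different components could a priori have different
indices. The same holds for $A^R\subset A$, whose components are in general not
those of $A^L\subset A$. Theorem II.4.4 says that one trace nevertheless serves
both inclusions, and that all components within one block of the hypercenter have
the same index. The original proof first builds a dimension theory from standard
rigidity intertwiners. It then writes down a candidate trace in terms of the
dimensions, and computes its index from a quasibasis of the Haar conditional
expectation and a Radon--Nikodym derivative.

Our proof rests on one observation. Let $\Lambda_L$ and $\Lambda_R$ be the two
inclusion matrices and $\rho$ the character of the left regular $A$-module. Then
for every trace $\chi$, identified with its trace vector,
\begin{equation}\label{intro}
\Lambda_L^t\Lambda_L\,\chi=\chi\rho\,,\qquad
\Lambda_R^t\Lambda_R\,\chi=\rho\chi\,,
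\end{equation}
with the products taken in the dual algebra $\hat A$. By associativity the two
matrices commute, so they share a Perron--Frobenius eigenvector. This gives the
existence and uniqueness of the Markov trace and the equality of the indices,
without integrals, grouplike elements or dimensions. The statement about the
dimension matrix then follows by applying an algebra homomorphism to the
eigenvalue equation.

The closest later work known to us is that of Nikshych
\cite[Proposition 3.3.10]{Nik}. After introducing Frobenius--Perron dimensions and
a Frobenius--Perron element of the base algebra, he shows that the dimensions form
an eigenvector of $\Lambda^t\Lambda$. He treats semisimple WHA's that are
biconnected and have $S^2=\mathrm{id}$ on the base, so there is only one component
and nothing to compare. We make neither assumption.

The ingredients of our argument are known. The isomorphism behind (\ref{intro}) is
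the canonical map of a WHA, see Schauenburg \cite[Section 6]{Sch}. Liu and Zhu
\cite[proof of Theorem 3.12]{LZ} use it to compute the Frobenius--Perron
dimensions of modules over certain smash products. Playing left multiplication
against right multiplication in a Perron--Frobenius argument is a device from the
theory of fusion rings \cite[Section 8]{ENO}. Our contribution is to apply these
to the two inclusions simultaneously.

Section 2 contains the proof of (\ref{intro}) and a direct treatment of the
dimension matrix. In Section 3 we prove the theorem and compare $A$ with $\hat A$.
Two standard facts on inclusions of multimatrix algebras are proved in the
Appendix.

\section{Representations of $C^*$-WHA's}

\subsection{Basic identities and sectors}\label{ss:basic}

Throughout, $(A,\Delta,\eps,S)$ is a $C^*$-WHA, that is, a WHA which is a finite
dimensional $C^*$-algebra with $\Delta$ a $^*$-homomorphism. Modules are finite
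dimensional left modules. We recall some elementary facts from Section 2 of I.

The maps $\sqcap^L(x)=\eps(1_{(1)}x)1_{(2)}$ and
$\sqcap^R(x)=1_{(1)}\eps(x1_{(2)})$ project onto mutually commuting unital
$^*$-subalgebras $A^L$ and $A^R$, and $\Delta(1)\in A^R\otimes A^L$. The antipode
is an algebra antiautomorphism which preserves $\eps$ and exchanges $A^L$ with
$A^R$. For $x^L\in A^L$ and $x^R\in A^R$,
\begin{gather}
\Delta(x^L)=(x^L\otimes1)\Delta(1)\,,\qquad
\Delta(x^R)=\Delta(1)(1\otimes x^R)\,,\label{cop}\\
\sqcap^R(x^L)=S(x^L)\,,\qquad \sqcap^L(x^R)=S(x^R)\,,\label{PS}
\end{gather}
and for $x\in A$,
\begin{subequations}
\begin{align}
x_{(1)}\otimes x_{(2)}S(x_{(3)})&=1_{(1)}x\otimes1_{(2)}\,,\label{Sa}\\
x_{(1)}\otimes S(x_{(2)})x_{(3)}&=x1_{(1)}\otimes S(1_{(2)})\,,\label{Sb}\\
S(x_{(1)})x_{(2)}\otimes x_{(3)}&=1_{(1)}\otimes x1_{(2)}\,,\label{Sc}\\
x_{(1)}S(x_{(2)})\otimes x_{(3)}&=S(1_{(1)})\otimes1_{(2)}x\,.\label{Sd}
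\end{align}
\end{subequations}
Reversing the coproduct gives a WHA with antipode $S^{-1}$ in which $A^L$ and
$A^R$ are interchanged (see e.g.\ \cite[Section 2]{NV}).

The {\em sectors} $q$ label the irreducible $A$-modules. We write $\chi_q$ for
their characters, $n_q$ for their vector space dimensions and $e_q$ for the
minimal central projections. The {\em vacua} $\mu$ label the minimal projections
$z^L_\mu$ of $Z^L=A^L\cap\Center A$, and hence the minimal projections
$z^R_\mu=S(z^L_\mu)$ of $Z^R=A^R\cap\Center A$. The vacua $q^L$ and $q^R$ of a
sector are determined by $e_q\le z^L_{q^L}$ and $e_q\le z^R_{q^R}$.

The {\em hypersectors} $H$ label the minimal projections $z_H$ of the hypercenter
$Z^L\cap Z^R$. We write $q\in H$ if $e_q\le z_H$. By (\ref{PS}), $S(z_H)=z_H$.
Therefore $z^L_\mu$ and $z^R_\mu$ lie under the same $z_H$, and this $H$ is
denoted by $[\mu]$.

Let $\T\subset\hat A$ be the real span of the $\chi_q$, with the scalar product in
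which they are orthonormal. We identify $\tau=\sum_qt_q\chi_q$ with its trace
vector $(t_q)$, and call it a {\em faithful trace} if all $t_q>0$. The regular
character is $\rho=\sum_qn_q\chi_q$, so that $(\tau,\rho)=\tau(1)$.

\subsection{Induction as a monoidal product}

The monoidal product of two $A$-modules is $V\times W=\Delta(1)(V\otimes W)$, with
$A$ acting through $\Delta$. Its character is the product
$\chi_V\chi_W=(\chi_V\otimes\chi_W)\circ\Delta$ in $\hat A$. Thus $\T$ is an
associative algebra.

Let $\Lambda_L$ and $\Lambda_R$ be the inclusion matrices of $A^L\subset A$ and
$A^R\subset A$, with columns labelled by the sectors of $A$. The matrices
\[
N^L:=\Lambda_L^t\Lambda_L\,,\qquad N^R:=\Lambda_R^t\Lambda_R
\]
act on $\T$. They are symmetric and have nonnegative entries.

\begin{lem}\label{key}
$N^R\chi=\rho\chi$ and $N^L\chi=\chi\rho$ for all $\chi\in\T$.
\end{lem}

\Proof Let $V$ be an $A$-module. By Frobenius reciprocity, $N^R\chi_V$ is the
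character of $A\otimes_{A^R}V$. By (\ref{cop}) there is a well defined $A$-module
map
\[
\beta\colon A\otimes_{A^R}V\to A\times V\,,\qquad
x\otimes v\mapsto x_{(1)}\otimes x_{(2)}v\,.
\]
Define $\beta'\colon A\otimes V\to A\otimes_{A^R}V$ by
$\beta'(x\otimes v)=x_{(1)}\otimes S(x_{(2)})v$. By (\ref{Sa}), $\beta\beta'$ is
the action of $\Delta(1)$, so $\beta$ is onto. By (\ref{Sb}),
\[
\beta'\beta(x\otimes v)=x1_{(1)}\otimes S(1_{(2)})v
=x1_{(1)}S(1_{(2)})\otimes v=x\otimes v\,.
\]
Hence $\beta$ is an isomorphism and $N^R\chi_V=\rho\chi_V$. Reversing the
coproduct gives the second formula. \Qed

\subsection{The dimension matrix}

This subsection is used only for part iii) of Theorem \ref{main}. The dimensions
are defined in terms of the canonical grouplike element. By Section 4 of I.\ this
is a positive invertible element $g\in A$ satisfying
\begin{equation}\label{g}
\begin{gathered}
S^2(x)=gxg^{-1}\,,\qquad S(g)=g^{-1}\,,\qquad \chi_q(g)=\chi_q(g^{-1})\,,\\
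\Delta(g^{-1})=(g^{-1}\otimes g^{-1})\Delta(1)\,.
\end{gathered}
\end{equation}
Put $k_\mu=\eps(z^L_\mu)$. The next identity, and its use for multiplicativity,
come from Subsections 3.5 and 3.7 of II. There it is obtained from the rigidity
intertwiners. Here we check it directly.

\begin{lem}\label{central}
The numbers $k_\mu$ are positive, and for every $\chi\in\T$
\begin{equation}\label{c}
\chi(g^{-1}1_{(1)})\,1_{(2)}
=\sum_\lambda\frac{\chi(g^{-1}z^R_\lambda)}{k_\lambda}\,z^L_\lambda\,.
\end{equation}
\end{lem}

\Proof Put $\phi=\chi(g^{-1}\,\cdot\,)$ and $c=\phi(1_{(1)})1_{(2)}\in A^L$. Then
$\phi(S^2(y)x)=\phi(xy)$. Using (\ref{Sc}), and then (\ref{Sd}) with $S^{-1}$
applied to its first factor, we get
\[
xc=\phi\big(S(x_{(1)})x_{(2)}\big)x_{(3)}
=\phi\big(x_{(2)}S^{-1}(x_{(1)})\big)x_{(3)}=cx\,.
\]
So $c=\sum_\lambda c_\lambda z^L_\lambda$ for some numbers $c_\lambda$, and
\[
c_\lambda k_\lambda=\eps(z^L_\lambda c)=\phi(\sqcap^R(z^L_\lambda))
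=\phi(z^R_\lambda)\,.
\]
For $\chi=\rho$ the functional $\phi$ is positive and faithful. Since
$\Delta(1)\ge0$, in this case $c_\lambda\ge0$ and $c_\lambda k_\lambda>0$. Hence
$k_\lambda>0$. \Qed

\begin{defi}
The dimension of a sector is $d_q=\chi_q(g)/\sqrt{k_{q^L}k_{q^R}}>0$. The
dimension matrix of $\chi=\sum_qm_q\chi_q\in\T$ is
\begin{equation}\label{dmat}
\dm(\chi)_{\mu\nu}:=\sum_{q:\ q^L=\mu,\ q^R=\nu}m_qd_q
=\frac{\chi(g^{-1}z^L_\mu z^R_\nu)}{\sqrt{k_\mu k_\nu}}\,.
\end{equation}
The regular dimension matrix is $\dm_A:=\dm(\rho)$.
\end{defi}

\noindent{\em Remark}\,: These are the dimensions of II. Written out in $A$, the
normalization that defines them in Subsection II.3.5 reads
\[
\chi_q(g'^{-1}1_{(1)})1_{(2)}=d_qz^L_{q^R}\,,\qquad
\chi_q(g'1_{(2)})1_{(1)}=d_qz^R_{q^L}\,,
\]
where $g'$ differs from $g$ by a positive central factor. Applying $\eps$ to both
equations and multiplying gives $\chi_q(g)^2=d_q^2\,k_{q^L}k_{q^R}$.

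\begin{lem}\label{hom}
$\dm(\chi\psi)=\dm(\chi)\dm(\psi)$ for $\chi,\psi\in\T$, and $\dm_A$ is symmetric.
\end{lem}

\Proof By (\ref{cop}), (\ref{g}), and (\ref{c}) applied to the trace
$\chi(z^L_\mu\,\cdot\,)$,
\begin{align*}
(\chi\psi)(g^{-1}z^L_\mu z^R_\nu)
&=\chi(g^{-1}z^L_\mu1_{(1)})\,\psi(g^{-1}z^R_\nu1_{(2)})\\
&=\sum_\lambda\chi(g^{-1}z^L_\mu z^R_\lambda)\,k_\lambda^{-1}\,
\psi(g^{-1}z^L_\lambda z^R_\nu)\,,
\end{align*}
which is multiplicativity. Every antiautomorphism of $A$ preserves $\rho$, and
$S^2$ fixes the center. Hence
$\rho(g^{-1}z^L_\mu z^R_\nu)=\rho(gz^L_\nu z^R_\mu)=\rho(g^{-1}z^L_\nu z^R_\mu)$.
\Qed

\section{The Markov trace}

\subsection{The common Perron--Frobenius eigenvector}

We use the Perron--Frobenius theorem in the following form. Let $M$ be a symmetric
matrix with nonnegative entries. Any strictly positive eigenvector of $M$ has
eigenvalue $\|M\|$. If $M$ is irreducible, the eigenspace of $\|M\|$ is spanned by
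one strictly positive vector.

For a faithful trace $\tau$ let $E^L_\tau\colon A\to A^L$ and
$E^R_\tau\colon A\to A^R$ be the $\tau$-preserving conditional expectations. The
index is that of Watatani, recalled in the Appendix.

\begin{thm}[B\"ohm--Szlach\'anyi]\label{main}
Let $A$ be a $C^*$-WHA.
\begin{description}
\item[i)] Exactly one faithful trace $\tau_M$ on $A$ satisfies $\tau_M(z_H)=1$ for
all $H$ and has both $\Index E^L_{\tau_M}$ and $\Index E^R_{\tau_M}$ in the
hypercenter. The two indices are the same element $\delta=\sum_H\delta_Hz_H$.

\item[ii)] For each vacuum $\mu$, the inclusion matrices of
$z^L_\mu A^L\subset z^L_\mu A$ and of $z^R_\mu A^R\subset z^R_\mu A$ both have
squared norm $\delta_{[\mu]}$.

\item[iii)] The matrix $\dm_A$ is block diagonal over the hypersectors, and its
block $H$ has norm $\delta_H$. There are numbers $f_\mu>0$ with
\begin{equation}\label{PF}
\sum_\nu(\dm_A)_{\mu\nu}f_\nu=\delta_{[\mu]}f_\mu\,,
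\end{equation}
and they can be normalized so that $\tau_M$ has trace vector
$t_q=f_{q^L}d_qf_{q^R}$.
\end{description}
\end{thm}

\Proof {\bf i)} By Lemma \ref{blocks}, a set of sectors is a union of irreducible
blocks of both $N^L$ and $N^R$ exactly when its central projection lies in
$A^L\cap A^R$. So the irreducible blocks of $N^L+N^R$ are the hypersectors. Let
$\tau_H\in\T$ be the Perron--Frobenius eigenvector of the block $H$, normalized by
$\tau_H(1)=1$.

By Lemma \ref{key} and associativity, $N^L$ and $N^R$ commute. Each of them
therefore preserves the one-dimensional Perron--Frobenius eigenspace of that
block:
\[
N^L\tau_H=\delta^L_H\tau_H\,,\qquad N^R\tau_H=\delta^R_H\tau_H\,.
\]
Since $(\tau_H,\rho)=1$, the matrices are symmetric, and
$N^L\rho=\rho^2=N^R\rho$, we have
\[
\delta^L_H=(\tau_H,N^L\rho)=(\tau_H,N^R\rho)=\delta^R_H=:\delta_H\,.
\]
By Lemma \ref{index}, both indices of $\tau_M:=\sum_H\tau_H$ equal
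$\sum_H\delta_Hz_H$.

Conversely, let $\tau$ be a faithful trace with two hypercentral indices. By Lemma
\ref{index} its component in $H$ is an eigenvector of $N^L$ and of $N^R$. It is
thus a strictly positive eigenvector of the block $H$ of $N^L+N^R$, hence a
multiple of $\tau_H$. The normalization fixes the multiple.

\medskip\noindent
{\bf ii)} Let $\Lambda(\mu)$ be the inclusion matrix of
$z^L_\mu A^L\subset z^L_\mu A$. Then $\Lambda(\mu)^t\Lambda(\mu)$ is the direct
summand of $N^L$ on the sectors with $q^L=\mu$. The restriction of $\tau_{[\mu]}$
to these sectors is a strictly positive eigenvector with eigenvalue
$\delta_{[\mu]}$, so $\|\Lambda(\mu)\|^2=\delta_{[\mu]}$. The same argument
applies to $N^R$.

\medskip\noindent
{\bf iii)} The matrix $\dm_A$ is block diagonal because $[q^L]=[q^R]$ for every
$q$. Applying $\dm$ to $\rho\tau_H=\delta_H\tau_H$ gives
\[
\dm_A\,\dm(\tau_H)=\delta_H\,\dm(\tau_H)\,.
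\]
Let $f^H$ be the sum of the columns of $\dm(\tau_H)$. It satisfies
$\dm_Af^H=\delta_Hf^H$. By (\ref{dmat}) it is strictly positive on the vacua with
$[\mu]=H$ and zero on the others. So $f=\sum_Hf^H$ satisfies (\ref{PF}), and the
symmetric block $H$ of $\dm_A$ has norm $\delta_H$.

Finally rescale each $f^H$ so that $\delta_H\|f^H\|^2=1$, and put
$\sigma=\sum_{q\in H}f_{q^L}d_qf_{q^R}\chi_q$. Then
$(\sigma,\chi)=(f^H)^t\,\dm(\chi)f^H$ for all $\chi\in\T$. Lemma \ref{hom} gives
\[
(\sigma,\rho\chi)=\delta_H(\sigma,\chi)=(\sigma,\chi\rho)\,,\qquad
(\sigma,\rho)=1\,.
\]
By Lemma \ref{key} and the symmetry of $N^{L}$ and $N^{R}$, this says that
$N^R\sigma=\delta_H\sigma=N^L\sigma$ and $\sigma(1)=1$. Hence $\sigma=\tau_H$.
\Qed

\noindent{\em Remark}\,: The $^*$-operation plays no role in the proofs of i) and
ii). These parts hold for every semisimple WHA over $\mathbb C$, a faithful trace
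still meaning one with a strictly positive trace vector.

\subsection{Selfduality of the index}

In II.\ the indices of $A$ and $\hat A$ are compared by extending the dimension
function to the sectors of $A^L$ and $A^R$ (Theorem II.4.5). We compare them by
restricting $A\times V$ to $A^L$.

We need the following facts from I. The dual $\hat A$ is a $C^*$-WHA (Section
I.4). It is an $A$-module by $(x\la\varphi)(y)=\varphi(yx)$. The map
$\kappa(x^L)=x^L\la\eps$ is an algebra isomorphism $A^L\to\hat A^R$ which
identifies the two hypercenters (Lemmas I.2.6 and I.2.14). By Scholium I.2.7,
together with $\eps(yx)=\eps(y\sqcap^L\!(x))$ and (\ref{PS}),
\begin{equation}\label{arrow}
x^L\la\varphi=\kappa(x^L)\,\varphi\,,\qquad
x^R\la\varphi=\varphi\,\kappa(S(x^R))\,.
\end{equation}
The element $u'\otimes u''=S(1_{(1)})\otimes1_{(2)}$ is a separability idempotent
of $A^L$ (Proposition I.2.11). That is, $u'u''=1$ and
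$x^Lu'\otimes u''=u'\otimes u''x^L$.

\begin{prop}
The Markov index of $\hat A$ is $\kappa(\delta)$.
\end{prop}

\Proof Make $\hat A$ an $A^L$-bimodule through $\kappa$, and let $V$ be an
$A$-module. By (\ref{arrow}), $\Delta(1)$ acts on $\hat A\otimes V$ as
$\varphi\otimes v\mapsto\varphi\kappa(u')\otimes u''v$. By separability this map
factors through a section of the quotient map
$\hat A\otimes V\to\hat A\otimes_{A^L}V$. So the quotient map restricts to a
bijection $\hat A\times V\to\hat A\otimes_{A^L}V$, which is $A^L$-linear by
(\ref{cop}) and (\ref{arrow}). Moreover $x\mapsto x\la\rho$ is an $A$-module
isomorphism $A\to\hat A$. Therefore
\[
A\times V\ \cong\ \hat A\otimes_{A^L}V\qquad\text{as $A^L$-modules.}
\]
Let $\hat\Lambda$ be the inclusion matrix of $\kappa(A^L)=\hat A^R\subset\hat A$.
Counting multiplicities on both sides gives
$\Lambda_L(\rho\chi)=\hat\Lambda\hat\Lambda^t\Lambda_L\chi$ for all $\chi\in\T$.

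Take $\chi=\tau_H$. Then $\Lambda_L\tau_H$ is an eigenvector of
$\hat\Lambda\hat\Lambda^t$ with eigenvalue $\delta_H$. It is strictly positive on
the sectors of $z_HA^L$ and zero on the others. So the inclusion matrix of
$\kappa(z_H)\hat A^R\subset\kappa(z_H)\hat A$ has squared norm $\delta_H$. By
Theorem \ref{main}\,ii) for $\hat A$, this squared norm is the value of the Markov
index of $\hat A$ on $\kappa(z_H)$. \Qed

\appendix
\section{Two facts on inclusions of multimatrix algebras}

Both lemmas below are standard, cf.\ \cite{GHJ,Wat} and the Appendix of II. Let
$B\subset A$ be a unital inclusion of finite dimensional $C^*$-algebras. Its
inclusion matrix $\Lambda_{aq}$ is the multiplicity of the irreducible $B$-module
$a$ in the irreducible $A$-module $V_q$. Put $N=\Lambda^t\Lambda$. Then
\[
N_{pq}=\dim\Hom_B(V_q,V_p)=\dim\Hom_A(A\otimes_BV_q,V_p)\,,
\]
so $N\chi_V$ is the character of $A\otimes_BV$.

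\begin{lem}\label{blocks}
A set $X$ of sectors of $A$ is a union of irreducible blocks of $N$ if and only if
$e_X=\sum_{q\in X}e_q$ belongs to $B$.
\end{lem}

\Proof The first condition says that no irreducible $B$-module occurs both in a
$V_q$ with $q\in X$ and in a $V_p$ with $p\notin X$. If it holds, $e_X$ is the sum
of the minimal central projections of $B$ belonging to the modules of the first
kind. Conversely, if $e_X\in B$, then $e_X$ acts as $1$ on the modules of the
first kind and as $0$ on those of the second, so none is of both kinds. \Qed

For a faithful trace $\tau=\sum_qt_q\chi_q$, the $\tau$-preserving conditional
expectation $E\colon A\to B$ is defined by $\tau(E(x)b)=\tau(xb)$ for $b\in B$. A
{\em quasibasis} is a family $u_i,v_i\in A$, $i=1,\dots,m$, with
$\sum_iu_iE(v_ix)=x$ for all $x\in A$, and $\Index E=\sum_iu_iv_i$ \cite{Wat}. A
quasibasis exists because $A$ is a projective right $B$-module and, $\tau$ being
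nondegenerate, every right $B$-module map $A\to B$ has the form $E(v\,\cdot\,)$.

\begin{lem}\label{index}
$\displaystyle\Index E=\sum_q\frac{(Nt)_q}{t_q}\,e_q$\,.
\end{lem}

\Proof For an $A$-module $V$ consider the maps
\begin{align*}
\alpha\colon A\otimes_BV&\to V^m\,,& y\otimes w&\mapsto\big(E(v_iy)w\big)_i\,,\\
\pi\colon V^m&\to A\otimes_BV\,,& (w_i)_i&\mapsto\textstyle\sum_iu_i\otimes w_i\,.
\end{align*}
Since $\pi\alpha=\mathrm{id}$, the trace of $x\in A$ on $A\otimes_BV$ equals the
trace of $\alpha x\pi$, whose matrix entries are $E(v_ixu_j)$. Thus
$(N\chi_V)(x)=\sum_i\chi_V(E(v_ixu_i))$. By linearity the same holds for $\tau$,
and
\[
(N\tau)(x)=\sum_i\tau(E(v_ixu_i))=\sum_i\tau(v_ixu_i)=\tau(x\Index E)\,.
\]
As $\tau$ is nondegenerate, this is the stated formula. \Qed

\end{document}
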